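# SHARP TAIL ESTIMATES FOR THE FREE ENERGY OF THE EDWARDS-ANDERSON SPIN GLASS AT ALL TEMPERATURES

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how improbable an atypical sample of the Gaussian Edwards-Anderson model is, in every dimension $d\ge2$ and at every temperature, zero included. Up to constant factors, the probability that the free energy deviates from its mean by $z$ standard deviations equals the Chernoff bound divided by $1+|z|$. The estimate is uniform from typical fluctuations to deviations of the order of the volume. It covers every level of the ground state energy and, at positive temperature, every level from the trivial bound to beyond the annealed value. On this range the limiting rate function is strictly convex and continuously differentiable. We also prove a moderate deviation principle on all intermediate scales. The tail probability is obtained with relative error $o(1)$ for all moderate deviations above the mean free energy, and in a polynomial zone below it. No assumption on the Gibbs states is made.

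*Mathematics Subject Classification*: 82B44, 60F10, 60K35

*Keywords*: spin glasses, Edwards-Anderson model, large deviations, self-averaging, replica method.

# 1 Introduction and physical motivations

Two samples of a spin glass prepared in the same way have different couplings, and hence different free energies. Thermodynamics makes sense because this difference is small compared with the volume. The rare samples for which it is not small are of interest as well, since they dominate the moments $\mathbb EZ^R$ on which the replica method is built.

The survey of Petritis [17] records two rigorous facts about the Edwards-Anderson model. The specific free energy converges to a constant, and this constant differs from the annealed one (theorems 5.1 and 5.2 there). For the Sherrington-Kirkpatrick model it also gives a high temperature limit law and an exponential self-averaging bound (theorems 4.1 and 4.5 there). The mean field theory has since advanced a great deal. Much less is known in finite dimension, where the low temperature phase is not understood.

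This paper replaces the two statements on the Edwards-Anderson model by two-sided estimates on the law of the free energy. For a cube of volume $V$ and a deviation of $z$ standard deviations, we prove

$$\mathbb P(\text{deviation})\asymp\frac{e^{-I}}{1+|z|},$$

where $e^{-I}$ is the Chernoff bound and $|z|$ may be as large as a multiple of $\sqrt V$. This is the order found by Cramér [9] and by Bahadur and Ranga Rao [5] for sums of independent variables. The precise result is theorem 5.1.

Two of our tools are borrowed. The first is that the law of the couplings becomes log-concave when the gauge is fixed by one Gibbs sample. It was used by Aronow and Lopatto [4], and subsequently in [14, 15], among others. The second is that a small independent perturbation makes the law of the free energy log-concave [4, proposition 5.1]. Lemmas 4.1 and 4.3 are versions of these two ideas. Our contribution is to control the curvature of the replica free energy, from above and from below, under the tilted disorder of the short range model, and to deduce the tail estimates.

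# 2 Models and formulation of the problem

The table lists the closest earlier results. SK and EA stand for Sherrington-Kirkpatrick and Edwards-Anderson.

| Model | Result on the free energy | References |
|---|---|---|
| SK, $\beta<1$ | Gaussian limit law | [1] |
| SK, $\beta>1$ | Variance of order $N^{1/3}$ and limit law | [15] |
| SK, low or zero temperature | One tail, on the logarithmic scale | [4, 7] |
| Random field Ising model | Central limit theorem | [6] |
| EA | Thermodynamic limit; quenched and annealed values differ | [17] |
| EA | Variance of order $V$; bounds on the generating function; concentration | [19, 12] |
| EA, zero temperature | Non-rigorous study of large deviations | [2] |

The bounds in the sixth line do not identify the constant in the exponent. The existence of a limiting generating function is an elementary subadditivity statement, but that argument gives neither regularity nor prefactors. We know of no earlier estimate, up to constant factors, of the tail probabilities of the EA model at low temperature.

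*General Gaussian spin glasses:* let $\Lambda$ be a finite set and $\Lambda^\star$ a family of $n$ non-empty subsets of $\Lambda$, called bonds. Repetitions are allowed. For $\sigma\in\{-1,1\}^\Lambda$ write $\sigma_B=\prod_{i\in B}\sigma_i$. Given weights $a_B\in[0,1]$ and independent standard Gaussian variables $J_B$, put

$$H(\sigma)=-\sum_{B\in\Lambda^\star}a_BJ_B\sigma_B,\qquad Z=\sum_\sigma e^{-\beta H(\sigma)},\qquad X=\frac1\beta\log Z .$$

Thus $X$ is *minus* the quenched free energy. For $\beta=\infty$ we set $X=\max_\sigma(-H(\sigma))$. The Gibbs measure is denoted by $\mu_J$.

For finite $\beta$, the function $X$ is smooth and convex in $J$, and $\partial_BX=a_B\mu_J(\sigma_B)$. In particular $X$ is $\sqrt n$-Lipschitz. It is invariant under the gauge transformations $J\mapsto\sigma J=(\sigma_BJ_B)_B$. A vector field $u$ is called *covariant* if $u_B(\sigma J)=\sigma_Bu_B(J)$ for all $B$ and $\sigma$.

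Define

$$\Phi(\theta)=\log\mathbb Ee^{\theta X},\qquad\psi(\theta)=\frac{\Phi(\theta)}\theta,\qquad I(t)=\sup_\theta\,(\theta t-\Phi(\theta)).$$

The function $\psi$, studied for general convex functions in [8], is smooth, with $\psi(0)=\mathbb EX$ and $2\psi'(0)=\operatorname{Var}X$.

Let $\mathbb P_\theta=e^{\theta X-\Phi(\theta)}\mathbb P$, so that $\Phi'(\theta)=\mathbb E_\theta X$ and $\Phi''(\theta)=\operatorname{Var}_\theta X$. For finite $\beta$, integration by parts gives

$$\mathbb E_\theta[J_Bf]=\mathbb E_\theta[\partial_Bf+\theta f\,\partial_BX].\tag{1}$$

If $t=\Phi'(\theta)$, and $\pm$ is the sign of $\theta$ (either sign when $\theta=0$), then

$$\mathbb P(\pm(X-t)\ge0)=e^{-I(t)}\,\mathbb E_\theta\big[e^{-|\theta|\xi};\ \xi\ge0\big],\qquad\xi=\pm(X-t).\tag{2}$$

*The Edwards-Anderson model:* here $\Lambda=\{1,\dots,L\}^d$ with $d\ge2$ and $L\ge3$, the volume is $V=L^d$, the bonds join nearest neighbours, and $a_B=1$. The boundary condition is free, periodic, or fixed by a non-random configuration. In the last case the boundary bonds are one-point sets, whose signs are absorbed in the couplings. In all cases $n\le2dV$.

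Quantities attached to this model carry the index $L$. We write $f_\infty$ and $\bar f_\infty$ for the limits of the quenched and annealed specific free energies. Put $s_L^2=\operatorname{Var}X_L$, and for a level $x$ put

$$z=\frac{Vx-\mathbb EX_L}{s_L},\qquad p_L(x)=\begin{cases}\mathbb P(X_L\ge Vx)&\text{if }z\ge0,\\ \mathbb P(X_L\le Vx)&\text{if }z<0.\end{cases}$$

The problem is to estimate $p_L(x)$.

# 3 Heuristic results on the Edwards-Anderson model

This section is motivation only, and nothing later depends on it.

Since $\Phi(R\beta)=\log\mathbb EZ^R$, the parameter $\theta/\beta$ is the number of replicas. In the physics literature, the probability of a rare sample is read off from the Legendre transform in this number [16]. If one pretends that distant parts of the cube contribute independently, then $X_L$ is roughly Gaussian under $\mathbb P_\theta$, with variance of order $V$. The expectation in (2) is then of order $1/(1+|z|)$.

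There are three obstacles to this reasoning.

- Cutting the cube in two changes $X_L$ by a surface term, which is much larger than $\sqrt V$ when $d\ge3$.
- The couplings are not independent under $\mathbb P_\theta$. A first order transition in the number of replicas would split the tilted law into two distant parts.
- Even a central limit theorem under $\mathbb P_\theta$ would not be enough. For fixed $\theta\ne0$, the expectation in (2) sees a window of bounded width inside a distribution of width $\sqrt V$.

Gauge symmetry deals with all three when the number of replicas is less than one.

# 4 Mathematical results for general Gaussian spin glasses

In this section $\beta$ is finite unless otherwise stated, and $C$ denotes a universal constant.

**Lemma 4.1** *Let $U$ be a smooth, Lipschitz, gauge invariant function such that $\beta X-U$ is convex. The following hold under the probability $\mathbb Q\propto e^U\mathbb P$.*

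1. *Every smooth gauge invariant $f$ satisfies $\operatorname{Var}f\le\mathbb E_{\mathbb Q}|\nabla f|^2$. If $f$ is $K$-Lipschitz, then $\|f-\mathbb E_{\mathbb Q}f\|_3\le CK$.*
2. *Let $u$ be smooth and covariant, with $\sum_Bu_B$ a $K$-Lipschitz function. Then $Y=\sum_Bu_B(J)\mu_J(\sigma_B)$ satisfies $\operatorname{Var}Y\le K^2$ and $\|Y-\mathbb E_{\mathbb Q}Y\|_3\le CK$.*

*Proof:* Draw $J$ from $\mathbb Q$, then $\sigma$ from $\mu_J$, and set $\tilde J=\sigma J$. Change variables $J\mapsto\sigma J$ in each term of the sum over $\sigma$. This shows that the law of $\tilde J$ is proportional to

$$\exp\Big(\beta\sum_Ba_BJ_B-\beta X(J)+U(J)\Big)\,\mathbb P(dJ).$$

Minus the logarithm of its Lebesgue density has Hessian at least the identity. By the Brascamp-Lieb inequality [11], every smooth $g$ therefore satisfies $\operatorname{Var}g(\tilde J)\le\mathbb E|\nabla g(\tilde J)|^2$. This Poincaré inequality implies exponential concentration of Lipschitz functions [12, section 3.1], and hence the bound in $L^3$.

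For the first claim, note that $f(J)=f(\tilde J)$. For the second, $Y$ is the conditional expectation of $\sum_Bu_B(\tilde J)$ given $J$, and conditioning does not increase centred $L^p$ norms. $\square$

The lemma applies to $\mathbb P_\theta$ for every $\theta\le\beta$. In particular,

$$\Phi''(\theta)\le n\qquad(\theta\le\beta).\tag{3}$$

We next estimate the effect of removing bonds. For boundary conditions related by a gauge transformation, a variance bound of surface order is classical; see [3]. We need bounds of this kind under the tilt.

**Lemma 4.2** *Let $D\subset\Lambda^\star$. Let $X_\lambda$ and $\psi_\lambda$ correspond to the model in which the weights of the bonds of $D$ are multiplied by $\lambda\in[0,1]$. Then, at every $\theta\le\beta$,*

$$|\psi_1-\psi_0|\le(1+|\theta|)|D|,\qquad|\psi_1'-\psi_0'|\le\sqrt{n|D|},\qquad|\psi_1''-\psi_0''|\le Cn\sqrt{|D|}.$$

*If $\theta\le0$, then $\operatorname{Var}_\theta(X_1-X_0)\le|D|$, where the tilt is by $X_1$.*

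*Proof:* Let $\mu_J^\lambda$ be the Gibbs measure of the interpolating model, and put

$$Y_\lambda=\partial_\lambda X_\lambda=\sum_{B\in D}a_BJ_B\,\mu^\lambda_J(\sigma_B).$$

This has the form in lemma 4.1(2), with $K=\sqrt{|D|}$. Taking expectations under the tilt by $X_\lambda$, we have

$$\partial_\lambda\psi_\lambda=\mathbb E_\theta Y_\lambda,\qquad\partial_\lambda\psi'_\lambda=\operatorname{Cov}_\theta(X_\lambda,Y_\lambda),$$

$$\partial_\lambda\psi''_\lambda=\mathbb E_\theta\big[(X_\lambda-\mathbb E_\theta X_\lambda)^2(Y_\lambda-\mathbb E_\theta Y_\lambda)\big].$$

By lemma 4.1 and Hölder's inequality, the last two expressions are bounded in absolute value by $\sqrt{n|D|}$ and $Cn\sqrt{|D|}$.

For the first expression, (1) gives $\mathbb E_\theta J_B^2\le1+|\theta|(\mathbb E_\theta J_B^2)^{1/2}$. Hence

$$(\mathbb E_\theta J_B^2)^{1/2}\le1+|\theta|,\tag{4}$$

and $|\mathbb E_\theta Y_\lambda|\le(1+|\theta|)|D|$. Integration over $\lambda$ proves the three inequalities.

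If $\theta\le0$, the function $\beta X_\lambda-\theta X_1$ is convex for every $\lambda$. Lemma 4.1, applied to the interpolating model with $U=\theta X_1$, gives $\operatorname{Var}_\theta Y_\lambda\le|D|$ under the tilt by $X_1$. We conclude by Minkowski's inequality, since $X_1-X_0=\int_0^1Y_\lambda\,d\lambda$. $\square$

In [4] the free energy is perturbed by an exponential variable. We use a Gumbel variable instead.

**Lemma 4.3** *Let $\theta<\beta$ and $R=\theta/\beta$. Let $G$ be independent of $J$, with density proportional to $\exp(-(1-R)y-e^{-y})$. Under $\mathbb P_\theta$, the variable $X+G/\beta$ has a log-concave density. If $\beta=\infty$ and $X$ is not constant, then $X$ itself has a log-concave density under every $\mathbb P_\theta$.*

*Proof:* We have $e^{\theta X}e^{(1-R)\beta X}=Z$. The density of $\beta X+G$ at $y$ is therefore proportional to

$$e^{-(1-R)y}\,\mathbb E\big[Ze^{-Ze^{-y}}\big]=2^{|\Lambda|}e^{-(1-R)y}\int\exp\Big(\beta\sum_Ba_BJ_B-Z(J)e^{-y}\Big)\mathbb P(dJ).$$

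The equality follows by expanding the first factor $Z$ and changing the gauge in each term.

The function $Z(J)e^{-y}$ is a sum of exponentials of linear forms in $(J,y)$, so it is jointly convex. Marginals of log-concave functions are log-concave, by Prékopa's theorem [18]. This proves the first claim.

For the second, let $\beta\to\infty$ at fixed $\theta$. A non-degenerate weak limit of log-concave laws on the line has a log-concave density. $\square$

We use two standard facts about log-concave densities of mean $0$ and variance $1$.

- Such a density is at most $1$ everywhere, and at least $c_0$ on $[-c_0,c_0]$, for a universal $c_0\in(0,1)$ [13, lemma 5.5 and theorem 5.14].
- If a sequence of such densities converges weakly to the Gaussian density, it converges uniformly [10, proposition 2].

The next lemma removes the perturbation.

**Lemma 4.4** *Let $\xi$ and $\eta$ be independent and centred, and suppose that $T=\xi+\eta$ has a log-concave density. Put $\tau^2=\operatorname{Var}T$ and $w^2=\operatorname{Var}\eta$. Let $h(t)=e^{-\kappa t}1_{\{t\ge0\}}$, with $\kappa\ge0$.*

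1. *We have $|\mathbb Eh(\xi)-\mathbb Eh(T)|\le24w/\tau$.*
2. *If $\kappa w\le A$ and $\tau\ge24c_0^{-3/2}w$, then $(1+\kappa\tau)\,\mathbb Eh(\xi)$ lies between two positive constants depending only on $A$.*

*Proof:* By Chebyshev's inequality, $\mathbb P(|\eta|\le2w)\ge3/4$. The density of $T$ is at most $1/\tau$. Hence every interval $\Delta$ satisfies

$$\mathbb P(\xi\in\Delta)\le\frac43\cdot\frac{|\Delta|+4w}\tau\le\frac{6(|\Delta|+w)}\tau.\tag{5}$$

Shifting an interval or a half-line by $y$ thus changes its probability under the law of $\xi$ by at most $12(|y|+w)/\tau$. The function $h$ is an average of indicators of such sets. Averaging over $y=\eta$ gives the first claim.

For the upper bound in the second claim, we have $\mathbb Eh(\xi)\le1$. If $\kappa>0$, split $[0,\infty)$ into intervals of length $1/\kappa$. Then (5) gives $\mathbb Eh(\xi)\le C(1+A)/(\kappa\tau)$.

For the lower bound, put

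$$K=24/\sqrt{c_0},\qquad l=\max\{Kw,\ \min(1/\kappa,\,c_0\tau)\}.$$

Then $Kw\le l\le c_0\tau$ and $\kappa l\le1+KA$. By the lower bound on the density of $T$, independence, and (5),

$$\frac{c_0l}{2\tau}\le\mathbb P\Big(\frac l4\le T\le\frac{3l}4\Big)\le\mathbb P(0\le\xi\le l)+\mathbb P\Big(|\eta|>\frac l4\Big)\frac{9l}\tau .$$

The last term is at most $144\,l/(K^2\tau)=c_0l/(4\tau)$. Consequently

$$\mathbb Eh(\xi)\ge e^{-1-KA}\,\frac{c_0l}{4\tau}\ge e^{-1-KA}\,\frac{c_0}4\min\Big(\frac1{\kappa\tau},\,c_0\Big).\qquad\square$$

# 5 Mathematical results for the Edwards-Anderson model

We can now state the main result. Below, $\mathcal N$ denotes a standard Gaussian variable.

**Theorem 5.1** *Let $d\ge2$ and $0<\beta\le\infty$, and take any of the three boundary conditions.*

1. *For every real $\theta\le\beta$, the limit $\varphi(\theta)=\lim_L\Phi_L(\theta)/V$ exists and does not depend on the boundary condition. It is continuously differentiable, and $\varphi'$ is increasing and bi-Lipschitz on bounded sets. The image $\mathcal W$ of $(-\infty,\beta)$ under $\varphi'$ is*

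$$\mathcal W=\big(\beta^{-1}\log2,\ \varphi'(\beta)\big)\quad\text{if }\beta<\infty,\qquad\mathcal W=(0,\infty)\quad\text{if }\beta=\infty.$$

   *For finite $\beta$ we have $\varphi'(0)=-f_\infty<-\bar f_\infty<\varphi'(\beta)$. Moreover $s_L^2/V=v+O(L^{-1/2})$ for some $v>0$.*

2. *Let $\mathcal K\subset\mathcal W$ be compact. There is a constant $C$ such that, for all large $L$ and all $x\in\mathcal K$,*

$$\frac1C\,\frac{e^{-I_L(Vx)}}{1+|z|}\ \le\ p_L(x)\ \le\ C\,\frac{e^{-I_L(Vx)}}{1+|z|}.\tag{6}$$

   *Also $|I_L(Vx)-V\iota(x)|\le CL^{d-1}$, where $\iota(x)=\sup_{\theta\le\beta}(\theta x-\varphi(\theta))$. The rate function $\iota$ is strictly convex and continuously differentiable on $\mathcal W$.*

3. *Uniformly for $x\in\mathcal K$,*

$$I_L(Vx)=\frac{z^2}2\Big[1+O\big((|z|/\sqrt V)^{1/d}\big)\Big].\tag{7}$$

4. *Let $x$ depend on $L$. Suppose either that $z\le0$ and $z=o(\sqrt V)$, or that $z\ge0$ and $z=o(\sqrt L)$. Then*

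$$p_L(x)=(1+o(1))\ e^{-I_L(Vx)+z^2/2}\ \mathbb P(\mathcal N\ge|z|).\tag{8}$$

Formulas (6) and (7) give the moderate deviation principle $\log p_L(x)\sim-z^2/2$, for both tails and on the whole range $1\ll|z|\ll\sqrt V$.

Formulas (7) and (8) give $p_L(x)\sim\mathbb P(\mathcal N\ge|z|)$ for $|z|=o(L^{d/(4d+2)})$. Bounded $z$ corresponds to the Gaussian limit law. Our concern is the relative error far out in the tails.

The proof rests on four finite volume estimates. Let $\psi_\ell^\circ$ be the function $\psi$ of the cube of side $\ell$ with free boundary condition. For $1\le\ell\le L$, put $\delta=1/\ell$ if $\ell$ divides $L$, and $\delta=1/\ell+\ell/L$ otherwise.

**Proposition 5.2** *Let $0<\beta\le\infty$ and let $\theta\le\beta$ be real. There are a constant $C=C(d)$, and a constant $c=c(d,\beta,|\theta|)>0$ non-increasing in $|\theta|$, such that*

$$cV\le\Phi_L''(\theta)\le2dV,\tag{9}$$

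$$\Big|\frac{\psi_L(\theta)}V-\frac{\psi^\circ_\ell(\theta)}{\ell^d}\Big|\le C(1+|\theta|)\delta,\qquad\Big|\frac{\psi_L'(\theta)}V-\frac{(\psi^\circ_\ell)'(\theta)}{\ell^d}\Big|\le C\sqrt\delta,\tag{10}$$

$$|\psi_L''(\theta)|\le CL^{(3d-1)/2},\qquad|(\psi^\circ_\ell)''(\theta)|\le C\ell^{(3d-1)/2}.\tag{11}$$

*If $\theta\le0$, then also*

$$\Big|\sqrt{\Phi_L''(\theta)}-s_L\Big|\le C\sqrt V\big(\sqrt\delta+|\theta|^{1/2}\ell^{d/4}\big).\tag{12}$$

*Proof:* It suffices to treat finite $\beta$, provided that $c$ is non-decreasing in $\beta$. Indeed, $X_L$ differs from its zero temperature value by at most $V\beta^{-1}\log2$. At fixed $L$ and $\theta$, the functions $\Phi_L$, $\psi_L$ and their derivatives therefore converge as $\beta\to\infty$. We drop the index $L$ from $X$.

*Estimate (9).* The upper bound is (3). For the lower bound, apply (1) to $f=J_B(X-\mathbb E_\theta X)$ and sum over $B$. This gives

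$$\operatorname{Cov}_\theta\big(X,\ |J|^2-\theta J\cdot\nabla X\big)=\mathbb E_\theta[J\cdot\nabla X].$$

By lemma 4.1(1) and (4), $\operatorname{Var}_\theta|J|^2\le4(1+|\theta|)^2n$. By lemma 4.1(2), $\operatorname{Var}_\theta(J\cdot\nabla X)\le n$. The Cauchy-Schwarz inequality then yields

$$\big|\mathbb E_\theta[J\cdot\nabla X]\big|\le(2+3|\theta|)\sqrt{n\,\Phi_L''(\theta)}.\tag{13}$$

To bound the left side from below, choose a set $M$ of at least $V/3$ pairwise disjoint nearest neighbour bonds of the cube. Let $J^M$ be $J$ with all couplings outside $M$ set to zero.

If $\sigma$ is uniform among the configurations with $\sigma_B=1$ for all $B\in M$, then the mean of $\sigma J$ is $J^M$. Gauge invariance and Jensen's inequality give $X(J)\ge X(J^M)$. Using convexity once more,

$$J\cdot\nabla X\ge X(J)-X(0)\ge\frac1\beta\sum_{B\in M}\log\cosh(\beta J_B).$$

The function $X$ is $1$-Lipschitz in each coupling. Conditioning on the other couplings, we obtain

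$$\mathbb P_\theta(|J_B|\ge1)\ge\frac{\mathbb E\big[e^{-|\theta\mathcal N|};\,|\mathcal N|\ge1\big]}{\mathbb Ee^{|\theta\mathcal N|}}=:\pi(\theta)>0.$$

Hence $\mathbb E_\theta[J\cdot\nabla X]\ge\frac V3\pi(\theta)\beta^{-1}\log\cosh\beta$. Since $\beta^{-1}\log\cosh\beta$ increases with $\beta$, inequality (13) proves (9).

*Estimate (10).* Pack $k=\lfloor L/\ell\rfloor^d$ cubes of side $\ell$ into $\Lambda$. Let $D$ consist of all bonds other than those of the free models on these cubes. Then $|D|\le C\delta V$, and at most $C\delta V$ sites are left over.

Removing $D$ replaces $\psi_L$ by

$$k\psi_\ell^\circ+(V-k\ell^d)\beta^{-1}\log2.$$

Lemma 4.2 bounds the resulting change in $\psi_L$ and $\psi_L'$. Applied to all the bonds of one small cube, the same lemma gives

$$|\psi^\circ_\ell/\ell^d-\beta^{-1}\log2|\le d(1+|\theta|),\qquad|(\psi^\circ_\ell)'|\le d\ell^d.$$

These bounds account for the left-over sites, and (10) follows.

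*Estimate (11).* Let $M_j$ be the supremum of $|\psi''(\theta)|$ over $\theta\le\beta$ and over rectangular boxes with free boundary condition and all sides at most $2^j$. Then $M_0=0$.

Such a box has at most $d2^{jd}$ bonds. Removing at most $d2^{j(d-1)}$ of them splits it into at most $2^d$ independent boxes with sides at most $2^{j-1}$. By lemma 4.2,

$$M_j\le2^dM_{j-1}+C\,2^{j(3d-1)/2}.$$

Since $(3d-1)/2>d$, we get $M_j\le C2^{j(3d-1)/2}$. One more application of lemma 4.2, to the $O(L^{d-1})$ boundary bonds, covers the other boundary conditions.

*Estimate (12).* Take $D$ as in the proof of (10), and let $S$ be the function $X$ of the model with $D$ removed. Let $m\le d\ell^d$ be the number of bonds in a small cube. The last claim of lemma 4.2, used at $\theta$ and at $0$, gives

$$\Big|\sqrt{\Phi_L''(\theta)}-s_L\Big|\le2\sqrt{|D|}+\big|\operatorname{Var}_\theta S-\operatorname{Var}S\big|^{1/2}.\tag{14}$$

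Let $(T_t)$ be the Ornstein-Uhlenbeck semigroup, and put $u=\int_0^\infty e^{-t}\,T_t\nabla S\,dt$. Mehler's formula gives

$$S-\mathbb ES=\sum_B(J_Bu_B-\partial_Bu_B).$$

The field $u$ is covariant. Its component $u_B$ vanishes for $B\in D$, and otherwise depends only on the couplings of the small cube containing $B$. Since $|\partial_BS|\le1$, we have

$$|u_B|\le1,\qquad|\nabla u_B|\le\int_0^\infty\frac{e^{-2t}}{\sqrt{1-e^{-2t}}}\,dt=1.$$

It follows that $\sum_Bu_B$ is $\sqrt{mn}$-Lipschitz.

Put $\Gamma=u\cdot\nabla S$. Applying (1) to $f=u_B(S-\mathbb E_\theta S)$ and summing over $B$, we find

$$\operatorname{Var}_\theta S=\mathbb E_\theta\Gamma+\theta\operatorname{Cov}_\theta(S,\ u\cdot\nabla X).$$

In particular $\operatorname{Var}S=\mathbb E\Gamma$. By the two parts of lemma 4.1, the covariance is at most $\sqrt n\sqrt{mn}$ in absolute value.

Under $\mathbb P$, the variable $\Gamma$ is a sum of independent terms, one for each small cube, each bounded by $m$. Hoeffding's lemma gives

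$$\log\mathbb Ee^{t(\Gamma-\mathbb E\Gamma)}\le t^2mn/2.$$

By (3), the relative entropy of $\mathbb P_\theta$ with respect to $\mathbb P$ is $\theta\Phi_L'(\theta)-\Phi_L(\theta)\le n\theta^2/2$. The entropy inequality, optimised over $t$, now gives $|\mathbb E_\theta\Gamma-\mathbb E\Gamma|\le|\theta|n\sqrt m$.

Altogether $|\operatorname{Var}_\theta S-\operatorname{Var}S|\le2|\theta|n\sqrt m$, and (14) implies (12). $\square$

*Proof of theorem 5.1:*

*Part 1.* In (10), let $L\to\infty$ and then $\ell\to\infty$. This shows that $\psi_L/V$ and $\psi_L'/V$ converge locally uniformly, to a continuously differentiable function $\psi_\infty$ and to its derivative. The limit does not depend on the boundary condition.

Letting only $L\to\infty$ in (10) gives rates for the free cube. The case $\ell=L$ transfers them to the other boundary conditions:

$$|\psi_L/V-\psi_\infty|\le C(1+|\theta|)L^{-1},\qquad|\psi_L'/V-\psi_\infty'|\le CL^{-1/2}.\tag{15}$$

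Thus $\varphi(\theta)=\theta\psi_\infty(\theta)$ and $\Phi_L'/V\to\varphi'$. The bi-Lipschitz property follows from (9). The statement on $s_L^2$ is (15) at $\theta=0$, with $v=2\psi_\infty'(0)$, and $v>0$ by (9).

It remains to identify $\mathcal W$. Put $x_-=\beta^{-1}\log2$. We have $Vx_-\le X_L\le Vx_-+\sum_B|J_B|$. Hence, for $\theta<0$,

$$\theta x_-+2d\log\mathbb Ee^{\theta|\mathcal N|}\le\varphi(\theta)\le\theta x_-.$$

The logarithm is $o(|\theta|)$ as $\theta\to-\infty$. By convexity, $\varphi'(\theta)\to x_-$.

If $\beta=\infty$, then $X_L\ge\sum_BJ_B$. So $\varphi(\theta)\ge d\theta^2/2$ for $\theta>0$, and $\varphi'(\theta)\to\infty$ as $\theta\to\infty$.

If $\beta<\infty$, strict convexity and $\varphi(0)=0$ give $\varphi'(0)<\varphi(\beta)/\beta<\varphi'(\beta)$. The first two members are $-f_\infty$ and $-\bar f_\infty$.

*Part 2.* For large $L$ and $x\in\mathcal K$, the equation $\Phi_L'(\theta)=Vx$ has a unique solution. By part 1, it lies in a fixed compact subset of $(-\infty,\beta)$. By (9),

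$$s_L^2\asymp\Phi_L''(\theta)\asymp V,\qquad|z|\asymp|\theta|\sqrt V,\qquad I_L(Vx)\asymp\theta^2V.\tag{16}$$

Work under $\mathbb P_\theta$, with $\xi$ as in (2). Let $\eta=\pm(G-\mathbb EG)/\beta$, with $G$ as in lemma 4.3 and the same sign as in $\xi$. If $\beta=\infty$, let $\eta=0$.

The sum $T=\xi+\eta$ has a log-concave density. The standard deviation $w$ of $\eta$ stays bounded, because $\theta$ stays in a compact subset of $(-\infty,\beta)$. The standard deviation $\tau$ of $T$ is of order $\sqrt V$. Lemma 4.4(2) with $\kappa=|\theta|$, together with (2) and (16), proves (6).

The suprema defining $I_L(Vx)$ and $\iota(x)$ are attained in a fixed compact set. On that set $|\Phi_L-V\varphi|\le CL^{d-1}$ by (15), which gives the comparison between the two. On $\mathcal W$, the derivative $\iota'$ is the inverse function of $\varphi'$, so it is continuous and strictly increasing.

*Part 3.* We first show that, for every $t\le\beta$,

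$$|\psi_L'(t)-\psi_L'(0)|\le CV|t|^{1/d}.\tag{17}$$

If $|t|\le V^{-1/2}$, then (11) bounds the left side by

$$CV(|t|\sqrt V)L^{-1/2}\le CV(|t|\sqrt V)^{1/d}L^{-1/2}=CV|t|^{1/d}.$$

Otherwise take $\ell=\lceil|t|^{-2/d}\rceil\le L$. By (15), the functions $\psi_L'/V$ and $(\psi_\ell^\circ)'/\ell^d$ differ by at most $C\ell^{-1/2}$. For $|t|\ge1$ we have $\ell=1$ and $(\psi_1^\circ)'=0$, which gives (17). For $|t|<1$, apply (11) to the small cube. The left side of (17) is then at most

$$CV\big(\ell^{-1/2}+|t|\ell^{(d-1)/2}\big)\le CV|t|^{1/d}.$$

Recall that $\Phi_L(\theta)=\theta\psi_L(\theta)$ and $2\psi_L'(0)=s_L^2$. By (17),

$$zs_L=\psi_L(\theta)-\psi_L(0)+\theta\psi_L'(\theta)=\theta s_L^2\big(1+O(|\theta|^{1/d})\big),$$

$$I_L(Vx)=\theta^2\psi_L'(\theta)=\tfrac12\theta^2s_L^2\big(1+O(|\theta|^{1/d})\big).$$

These two formulas give (7) when $|\theta|$ is below a small constant. For the remaining values, (7) follows from (16).

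*Part 4.* In both regimes $x\to\varphi'(0)\in\mathcal W$ and $\theta\to0$. We claim that, for each fixed $A$,

$$\Phi_L''(t)/s_L^2\to1\quad\text{uniformly for }t\in\Big[\min(\theta,0)-\frac A{s_L},\ \max(\theta,0)+\frac A{s_L}\Big].\tag{18}$$

For negative $t$, use (12), letting $L\to\infty$ and then $\ell\to\infty$.

The positive values of $t$ in this interval are $o(\sqrt{L/V})$ in both regimes. Since $\Phi_L''=2\psi_L'+t\psi_L''$, estimate (11) gives

$$|\Phi_L''(t)-s_L^2|\le CtV^{3/2}L^{-1/2}=o(V).$$

This proves (18).

By (18) and Taylor's formula, $\log\mathbb E_\theta e^{r\xi/s_L}\to r^2/2$ for every real $r$. As $w$ is bounded and $\tau/s_L\to1$, the variable $T/\tau$ converges in law to $\mathcal N$. Its density $g_L$ is log-concave. It therefore converges to the Gaussian density $g$ uniformly, and also in $L^1$ by Scheffé's lemma.

Put $\zeta=|\theta|\tau$ and

$$\rho(\zeta)=\int_0^\infty e^{-\zeta y}g(y)\,dy=e^{\zeta^2/2}\,\mathbb P(\mathcal N\ge\zeta)\asymp\frac1{1+\zeta}.$$

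Take $h$ as in lemma 4.4, with $\kappa=|\theta|$. The first claim of that lemma yields

$$|\mathbb E_\theta h(\xi)-\rho(\zeta)|\le\frac{24w}\tau+\min\Big(\|g_L-g\|_1,\ \frac{\|g_L-g\|_\infty}\zeta\Big).$$

The right side is $o(\rho(\zeta))$, because $(1+\zeta)w/\tau=w/\tau+w|\theta|\to0$.

Finally, (18) gives $zs_L=\int_0^\theta\Phi_L''=\theta s_L^2(1+o(1))$, so $\zeta=|z|(1+o(1))$. The function $\zeta\rho'(\zeta)/\rho(\zeta)$ is bounded, and hence $\rho(\zeta)\sim\rho(|z|)$. Substituting in (2) proves (8). $\square$

# 6 Other results on the Edwards-Anderson model

The two theorems on this model in [17] are contained in theorem 5.1. Almost sure convergence of the specific free energy follows from (6) and the Borel-Cantelli lemma. The strict inequality $f_\infty>\bar f_\infty$ is in part 1.

The replica method is justified to second order at every positive temperature. Letting $L\to\infty$ in (17) and integrating gives, for real $R\to0$,

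$$\lim_{L\to\infty}\frac1V\log\mathbb EZ_L^R=-\beta f_\infty R+\frac{\beta^2v}2R^2+O(|R|^{2+1/d}).$$

Thus the mean and the variance of the free energy can both be read off after the thermodynamic limit has been taken. Part 1 also shows that there is no first order transition in the number of replicas for $R<1$.

At zero temperature the estimates are local. The density of $X_L$ at $Vx$ is $e^{-I_L(Vx)}$ times the density of the tilted law at its mean. By lemma 4.3 and (9), it is comparable to

$$V^{-1/2}e^{-I_L(Vx)},$$

uniformly on compact subsets of $(0,\infty)$. In the two regimes of part 4, the uniform convergence of $g_L$ shows that it is asymptotic to $(2\pi vV)^{-1/2}e^{-I_L(Vx)}$.

# 7 Conclusion

On the range $\mathcal W$, the tails of the Edwards-Anderson free energy have the same order as those of a sum of independent variables, whatever the structure of the low temperature states. This contrasts with the Sherrington-Kirkpatrick model, whose low temperature tail has the exponent $6/5$ [4].

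Several questions remain open.

- We do not determine the constant in (6) for deviations of the order of the volume.
- For free energies below the mean, that is for $z>0$, the exact formula (8) is proved only when $z=o(\sqrt L)$. The obstacle is that the last claim of lemma 4.2 needs $\theta\le0$.
- At positive temperature our argument stops at the level $\varphi'(\beta)$, which corresponds to one replica.
- The method relies on log-concavity of the disorder, and does not apply to $\pm1$ couplings.
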